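\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sd}{\succeq^{\mathrm{sd}}}

\title{Short Proofs of Envy-Freeness under Random Renaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the division of $m$ indivisible items among $n$ agents whose valuations are obtained from worst-case ones by independent random renamings of the items. Benad\`e, Halpern, Psomas and Verma proved two main theorems in this model. For order-consistent valuations and $m \in \omega(n^2)$, Round-Robin is SD-EFX with high probability, and SD-envy-free if $n$ divides $m$. For two agents with arbitrary valuations and even $m$, an envy-free allocation exists with probability at least $1-\frac{1}{m/2+1}$.

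We give short, elementary proofs of both theorems at full strength. The first follows from one counting inequality, valid at every turn of Round-Robin, and a union bound. This also removes a logarithmic factor from the failure probability when $n$ is fixed. The second follows in a few lines by looking at $m/2+1$ suitably chosen allocations.
\end{abstract}

\section{Introduction}

An allocation of indivisible items is \emph{envy-free} if no agent would rather have someone else's bundle. Such allocations can fail to exist, so it is natural to ask how likely they are when preferences are random. Most work on this question assumes additive valuations. Benad\`e, Halpern, Psomas and Verma~\cite{BHPV} went beyond additivity with the \emph{random renaming} model: an adversary chooses a valuation for each agent, and the items are then permuted uniformly at random, independently for each agent.

Their paper has two main theorems, one for two agents with arbitrary valuations and one for any number of agents with order-consistent valuations. The goal of this paper is to prove both from first principles, with much less work.

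\subsection{Our Contribution}

\paragraph{Two agents with arbitrary valuations.}
Theorem~3 of~\cite{BHPV} states that, for even $m$, an envy-free allocation exists with probability at least $1-\frac{1}{m/2+1}$. The original proof encodes valuations as uniform hypergraphs, applies the orbit-stabilizer theorem, and bounds the number of automorphisms by induction on the edge size. In Section~\ref{sec:general} we get the same bound directly. We find a set $R$ of $m/2-1$ items such that the first agent accepts some, but not all, of the one-item extensions of $R$. By symmetry, the second agent is unlikely to accept exactly the same extensions, and any disagreement gives an envy-free allocation.

\paragraph{Round-Robin with order-consistent valuations.}
Theorem~4 of~\cite{BHPV} states that Round-Robin fails to be SD-EFX with probability $O(n^2/m)$ and, when $n$ divides $m$, fails to be SD-envy-free with probability
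\begin{equation}\label{eq:old}
O\left(\frac{n^2}{m}+\frac{n\log m}{m^{1-1/n}}\right).
\end{equation}
It also gives a lower bound showing that $m\in\omega(n^2)$ is needed. The original proof handles the rounds before the last with Gamma-function estimates. The last round needs a different argument, involving an agent's $\Theta(n\log m)$ worst items, a Chernoff bound, and further Gamma-function estimates. The analysis is then adapted to SD-EFX, with $n=2$ as a separate case.

In Section~\ref{sec:order} we replace all of this by one inequality (Lemma~\ref{lem:count}), which holds at every turn and for all $m$ and $n$. To prove it, we cut the sequence of picks into blocks, each starting with a pick of the envious agent, and scramble the blocks. Scrambling is reversible and preserves the reason for her envy, so few sequences can cause envy. Summing the inequality gives both guarantees at once, with~\eqref{eq:old} replaced by $O(n^2/m^{1-1/n})$. The new bound implies the old one, because
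\[
n^2m^{1/n}\le en^2+n\,m^{1/n}\log m:
\]
either $n\le\log m$, or $m^{1/n}\le e$. For fixed $n$, it is smaller by a factor of order $\log m$.

We do not revisit the supplementary result of~\cite{BHPV} on a different algorithm, Give-Away Round-Robin (their Theorem~5).

\subsection{Related Work}

Dickerson et al.~\cite{DGKPS} began the study of envy-freeness under random additive valuations. Manurangsi and Suksompong~\cite{MS} showed that Round-Robin is envy-free with high probability in that setting once $m\in\Omega(n\log n/\log\log n)$. Order-consistent preferences were studied in the worst case by Bouveret et al.~\cite{BEL}. Recently, Manurangsi~\cite{Man} treated arbitrary valuations under random renaming for $n\ge3$ and $n$ dividing $m$. Using the second moment method and the expansion of generalized Johnson graphs, he bounds the probability that no envy-free allocation exists by $O(n^2/m^{1/180})$. This implies neither of the theorems considered here, for which we know of no proofs other than the original ones.

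Several ingredients below are taken from~\cite{BHPV}, and we reprove them for completeness. These are the use of a half-size bundle on which two agents disagree, the events $\cE^{ij}_k$ and the union bound over them, and the birthday lower bound. The fact that one agent sees the others' picks as uniformly random is also used there, and appears in a cardinal form in~\cite{MS}. Passing from a set to its complement by single exchanges is a standard device. Our contributions are the local symmetry argument of Section~\ref{sec:general}, and Lemma~\ref{lem:count} with its summation.

\section{Preliminaries}

There are $n\ge2$ agents $1,\dots,n$ and a set $\items$ of $m$ items. An \emph{allocation} $(A_1,\dots,A_n)$ is a partition of all the items into bundles. We write $\overline S=\items\setminus S$, and logarithms are natural.

Agent $i$ has a base valuation $v_i:2^{\items}\to\mathbb R$. Her actual valuation is $u_i(S)=v_i(\pi_i^{-1}(S))$, where $\pi_1,\dots,\pi_n$ are independent uniform permutations of $\items$. An allocation is \emph{envy-free} (EF) if $u_i(A_i)\ge u_i(A_j)$ for all $i,j$.

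\begin{definition}[Order-consistency]
Given a ranking of the items, write $A\sd B$ if $|A|\ge|B|$ and, for every $k\le|B|$, the $k$th best item of $A$ is at least as good as the $k$th best item of $B$. A valuation $v$ is \emph{order-consistent} with this ranking if $A\sd B$ implies $v(A)\ge v(B)$.
\end{definition}

Examples include non-negative additive, budget-additive and unit-demand valuations. If each $v_i$ is order-consistent with some ranking, then $u_i$ is order-consistent with the renamed ranking, and the $n$ renamed rankings are independent and uniform. We write $\sd_i$ for the relation given by agent $i$'s renamed ranking.

\begin{definition}[SD-EF and SD-EFX]
An allocation is \emph{SD-EF} if $A_i\sd_iA_j$ for all $i,j$. It is \emph{SD-EFX} if $A_i\sd_iA_j\setminus\{g\}$ for all $i,j$ and all $g\in A_j$.
\end{definition}

For order-consistent valuations, SD-EF implies EF.

\section{Arbitrary Valuations}\label{sec:general}

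We start with two agents, and make no assumption on their valuations.

\begin{theorem}[{\cite[Theorem 3]{BHPV}}]\label{thm:two}
Let $n=2$ and let $m$ be even. For all base valuations, an EF allocation exists with probability at least $1-\frac1{m/2+1}$. For some additive base valuations, no EF allocation exists with probability $1/m$.
\end{theorem}

\begin{proof}
Say that agent $i$ \emph{accepts} a bundle $S$ of size $m/2$ if $u_i(S)\ge u_i(\overline S)$. If exactly one agent accepts $S$, then giving $S$ to her and $\overline S$ to the other agent is EF.

Condition on $u_1$. If agent $1$ accepts every bundle of size $m/2$, split the items evenly and let agent $2$ choose a half; this is EF. Otherwise, agent $1$ rejects some $S$, and hence accepts $\overline S$. Turn $S$ into $\overline S$ by exchanging one item at a time. At some step, a bundle she rejects becomes one she accepts. Let $R$ be the $m/2-1$ items common to these two bundles, and put
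\[
X_i=\{g\in\overline R:\text{agent $i$ accepts }R\cup\{g\}\}.
\]
Then $\emptyset\ne X_1\ne\overline R$, and an EF allocation exists unless $X_2=X_1$.

The sets $R$ and $X_1$ are chosen from $u_1$ alone. Permuting the items of $\overline R$ preserves the distribution of $u_2$, so all subsets of $\overline R$ of size $|X_1|$ are equally likely to be $X_2$. There are at least $|\overline R|=m/2+1$ such subsets, and therefore $\Pr[X_2=X_1]\le\frac1{m/2+1}$.

For the second statement, let each agent value one item at $1$ and the rest at $0$. No EF allocation exists precisely when the two valued items coincide, which has probability $1/m$.
\end{proof}

\section{Order-Consistent Valuations}\label{sec:order}

In \emph{Round-Robin}, the agents take turns in the order $1,\dots,n,1,\dots,n,\dots$ until no items remain, and each picks her favorite available item. Round $k$ consists of the agents' $k$th turns. As explained in the introduction, the following theorem implies Theorem~4 of~\cite{BHPV}.

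\begin{theorem}\label{thm:rr}
Let the agents' rankings be independent and uniform.
\begin{enumerate}
\item[(a)] For every $m$, Round-Robin is SD-EFX with probability at least $1-100n^2/m$.
\item[(b)] If $n$ divides $m$, Round-Robin is SD-EF with probability at least $1-100n^2/m^{1-1/n}$.
\item[(c)] If $m\ge2n$, then with probability $\Omega(\min(n^2/m,1))$ there is no SD-EFX allocation and, for suitable unit-demand valuations, no EF allocation.
\end{enumerate}
\end{theorem}

With each turn we associate some failure events. At agent $i$'s $k$th turn, for each $j<i$, let $\cE^{ij}_k$ be the event that $i$ prefers every one of $j$'s first $k$ picks to her own $k$th pick. These events account for all envy.

\begin{observation}\label{obs:envy}
Suppose that $rn\le m$ and that no event $\cE^{ij}_k$ with $k\le r$ occurs. Then $A_i\sd_iB$ whenever $j\ne i$, $B\subseteq A_j$ and $|B|\le r$.
\end{observation}

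\begin{proof}
We have $|A_i|\ge r$, and the $k$th best item of $A_i$ is $i$'s $k$th pick. So if $A_i\sd_iB$ fails, then for some $k\le r$, agent $j$ holds $k$ items that $i$ prefers to her $k$th pick. All of them must have been taken before that pick. By then $j$ has had $k$ turns if $j<i$, and only $k-1$ if $j>i$. Hence $j<i$ and $\cE^{ij}_k$ occurs.
\end{proof}

The first of our three lemmas is the heart of the proof. The second sums it over the turns, and the third is the lower bound.

\begin{lemma}\label{lem:count}
Let $N=m-(k-1)n-i+1$ be the number of items available at agent $i$'s $k$th turn. For every $j<i$,
\begin{equation}\label{eq:count}
\Pr[\cE^{ij}_k]\le\frac{k}{N+k}\prod_{s=1}^{k-1}\frac{s+N/n}{s+N}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $m\ge100n^2$. The events $\cE^{ij}_k$ at the first $m-1$ turns have total probability at most $84n^2/m$. If $n$ divides $m$, those at the last turn have total probability at most $2n^2/m^{1-1/n}$.
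\end{lemma}

\begin{lemma}\label{lem:lower}
Let $m\ge2n$, and let each agent have value $1$ for bundles containing her favorite item and $0$ for all other bundles. With probability at least $1-e^{-n^2/(4m)}$, no allocation is EF or SD-EFX.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Parts (a) and (b) are trivial for $m<100n^2$, so assume $m\ge100n^2$. For (a), take $r=\lceil m/n\rceil-1$. Every bundle has at most $r+1$ items, and the first $r$ rounds do not include the last turn. By Observation~\ref{obs:envy} and Lemma~\ref{lem:sum}, SD-EFX fails with probability at most $84n^2/m$. For (b), take $r=m/n$. Every bundle has $r$ items, so SD-EF fails with probability at most $84n^2/m+2n^2/m^{1-1/n}\le 100n^2/m^{1-1/n}$. Part (c) follows from Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Scrambling the picks: The proof of Lemma~\ref{lem:count}}

Fix agent $i$'s ranking; ``better'' and ``best'' always refer to it. A \emph{record} is a sequence of $m-N$ distinct items, one for each turn before $i$'s $k$th turn. Its \emph{pool} is the set of $N$ items it omits. We call a record
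\begin{itemize}
\item \emph{feasible} if each entry at a turn of $i$ is better than all later entries and all items in the pool;
\item \emph{bad} if each of the $k$ entries at turns of $j$ is better than all items in the pool.
\end{itemize}
The record produced by Round-Robin is feasible. Agent $i$'s $k$th pick is the best item in its pool, so $\cE^{ij}_k$ occurs exactly when this record is bad.

\paragraph{Feasible records are equally likely.}
Given the picks so far, all we know about another agent's ranking is that she prefers each of her past picks to everything that was available at the time. This information is symmetric in the items still available, so her next pick is uniform among them. The probability of a feasible record is therefore the product, over the other agents' turns, of one over the number of available items. These numbers are $m,m-1,\dots,N+1$, except for the values $N+n,N+2n,\dots,N+(k-1)n$ that occur at $i$'s turns. So each feasible record has probability
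\begin{equation}\label{eq:each}
\frac{N!}{m!}\prod_{s=1}^{k-1}(N+sn).
\end{equation}

\paragraph{Few records are bad.}
There are $m!/N!$ records. Once the entries outside $j$'s turns are fixed, $N+k$ items remain, and the record is bad exactly when $j$'s entries are the best $k$ of them. So the number of bad records is
\begin{equation}\label{eq:bad}
\frac{m!}{N!}\binom{N+k}{k}^{-1}.
\end{equation}

\paragraph{Few bad records are feasible.}
After its first $i-1$ entries, a record consists of $k-1$ \emph{blocks} of $n$ consecutive entries. Each block starts at a turn of $i$ and contains one turn of $j$, always in the same position. In a feasible record, each block starts with its best entry, and these entries get worse from each block to the next.

Take a feasible bad record and \emph{scramble} it as follows. In each block, swap the first entry with any entry of that block, possibly itself. Then put the blocks in any order. There are $n^{k-1}(k-1)!$ ways to do this.

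The result is still bad. Indeed, the pool is unchanged, a swap can only improve the entry at $j$'s turn, and reordering the blocks only permutes $j$'s entries. The result also determines the original record and the choices made: swap the best entry of each block to the front, and sort the blocks by these entries. Hence at most a $1/\bigl(n^{k-1}(k-1)!\bigr)$ fraction of the bad records are feasible.

Multiplying this fraction by~\eqref{eq:each} and~\eqref{eq:bad} gives
\[
\Pr[\cE^{ij}_k]\le\binom{N+k}{k}^{-1}\frac{\prod_{s=1}^{k-1}(N+sn)}{n^{k-1}(k-1)!}
=\frac{k}{N+k}\prod_{s=1}^{k-1}\frac{s+N/n}{s+N}.\tag*{\qed}
\]

\subsection{Summing over the turns: The proof of Lemma~\ref{lem:sum}}

Each value $N=m,m-1,\dots,1$ occurs at exactly one turn, and $N\ge m-kn$ in round $k$. Since $n\ge2$, the $s$th factor of the product in~\eqref{eq:count} is at most $\frac{s+N/2}{s+N}$, which decreases with $N$. Evaluating it at $N=8$ or at $N=2$ makes the product telescope.

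\paragraph{Turns with $N\ge8$.}
We have $(N+k)(k+4)\ge4N+k^2\ge4m-4kn+k^2\ge4m-4n^2\ge2m$. Thus
\[
\Pr[\cE^{ij}_k]\le\frac{k}{N+k}\prod_{s=1}^{k-1}\frac{s+4}{s+8}
=\frac{1680\,k}{(N+k)(k+4)(k+5)(k+6)(k+7)}
\le\frac{840}{m(k+6)(k+7)}.
\]
The right side sums to $120/m$ over $k\ge1$. There are fewer than $n^2/2$ pairs $j<i$, so these turns contribute at most $60n^2/m$.

\paragraph{Turns with $2\le N\le7$.}
Here $kn\ge m-7\ge m/2$, so
\[
\Pr[\cE^{ij}_k]\le\prod_{s=1}^{k-1}\frac{s+1}{s+2}=\frac2{k+1}\le\frac{4n}m.
\]
There are six such turns, each with fewer than $n$ events, so they contribute at most $24n^2/m$. This proves the first statement.

\paragraph{The last turn.}
If $m=qn$, the last turn has $N=1$, $i=n$ and $k=q$. Using $1+x\le e^x$ and $\sum_{s<q}1/s\le1+\log q$ in~\eqref{eq:count}, we get
\[
\Pr[\cE^{nj}_q]\le\frac1{q+1}\prod_{s=1}^{q-1}\left(1+\frac1{sn}\right)\le\frac{(eq)^{1/n}}{q}\le\frac{2n}{m^{1-1/n}}.
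\]
Summing over $j<n$ proves the second statement. \qed

\subsection{Shared favorites: The proof of Lemma~\ref{lem:lower}}

The agents' favorite items are all distinct with probability $\prod_{s=1}^{n-1}(1-s/m)\le e^{-n(n-1)/(2m)}\le e^{-n^2/(4m)}$. Suppose instead that two agents share a favorite $g$, and consider any allocation. Let $j$ be the owner of $g$, and let $i\ne j$ be an agent whose favorite is $g$. Then $i$ envies $j$, so EF fails.

If $|A_j|\ge2$, remove from $A_j$ an item other than $g$. What remains still contains $g$, so SD-EFX fails for $i$. If $|A_j|=1$, the other $n-1$ agents hold at least $2n-1$ items, so one of them holds at least three. That bundle is larger than $A_j$ even after a removal, so SD-EFX fails for $j$. \qed

\section{Conclusion}

Both main theorems of~\cite{BHPV} follow from symmetry and counting, without group theory, special functions or concentration inequalities. For fixed $n$, the bound in Theorem~\ref{thm:rr}(b) matches the $\Omega(1/m^{1-1/n})$ failure probability of Round-Robin noted in~\cite[Section 4.4]{BHPV}. Our two-agent argument relies on a bundle determining the whole allocation. It would be interesting to find a comparably local argument for three or more agents with arbitrary valuations, where the gap between the bound of~\cite{Man} and the birthday lower bound remains large.

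\end{document}
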